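\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Toda systems, unitary curves, and hypergeometric equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the three theorems of Lin, Nie and Wei on $SU(n)$ Toda systems with singular sources at $0$, $1$ and $\infty$. First, we obtain their necessary conditions for a solution to satisfy a hypergeometric equation, without estimating any derivative of the solution. Then, we prove their existence theorem, replacing the appeal to the Beukers--Heckman theorem by the evaluation of one characteristic polynomial. Finally, we show by Cramer's rule that the necessary conditions are sufficient. They proved this for $SU(3)$, under a reality assumption, by a Pohozaev identity. The present proof works for every $n$ and needs no such assumption.
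\end{abstract}

\maketitle

\section{Introduction}

The Liouville equation describes conformal metrics of constant curvature, and the $SU(n)$ Toda system is its analogue for holomorphic curves in $\mathbb P^{n-1}$ \cite{Dol, JW}. Singular sources correspond to cone points. On the sphere with three cone points, the Liouville equation is solved by the Gauss hypergeometric equation \cite{Ere}. Lin, Nie and Wei \cite{LNW} extended this connection to a class of $SU(n)$ Toda systems. Our purpose is to simplify the proofs of their results.

Let $n\geq 2$, and let $(a_{ij})$ be the Cartan matrix of $SU(n)$, with $a_{ii}=2$, $a_{i,i\pm1}=-1$ and all other entries zero. We study the system
\begin{equation}\label{toda}
\begin{cases}
\displaystyle \Delta u_i+4\sum_{j=1}^{n-1}a_{ij}e^{u_j}=4\pi(\g_{0,i}\delta_0+\g_{1,i}\delta_1), & \g_{0,i},\g_{1,i}>-1,\\
u_i(z)=-2\g_{\infty,i}\log|z|+O(1)\quad\text{near }\infty, & \g_{\infty,i}>1,
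\end{cases}
\end{equation}
for $1\leq i\leq n-1$. As usual, the $u_i$ are real and smooth on $X=\bc\setminus\{0,1\}$, the functions $u_i$ and $e^{u_i}$ are locally integrable on $\bc$, and the equations hold as distributions.

With $(a^{ij})=(a_{ij})^{-1}$, put $U_i=\sum_j a^{ij}u_j$ and $\g_P^i=\sum_j a^{ij}\g_{P,j}$ for $P=0,1,\infty$. We also put $U_0=U_n=0$ and $\g_P^0=\g_P^n=0$. Then $u_i=2U_i-U_{i-1}-U_{i+1}$, and \eqref{toda} takes the form
\begin{equation}\label{toda2}
\begin{cases}
\Delta U_i+4e^{u_i}=4\pi(\g_0^i\delta_0+\g_1^i\delta_1),\\
U_i(z)=-2\g_\infty^i\log|z|+O(1)\quad\text{near }\infty.
\end{cases}
\end{equation}
Let $\ve_0=\ve_1=1$, $\ve_\infty=-1$ and $\mu_{P,i}=\g_{P,i}+\ve_P>0$. The source at $P$ is encoded by the strictly increasing sequence
\begin{equation}\label{rho}
\rho_{P,j}=-\g_P^1+\mu_{P,1}+\cdots+\mu_{P,j-1}=\g_P^{j-1}-\g_P^j+\ve_P(j-1),\quad 1\leq j\leq n,
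\end{equation}
whose partial sums are
\begin{equation}\label{sums}
\rho_{P,1}+\cdots+\rho_{P,m}=\ve_P\binom m2-\g_P^m,\quad 1\leq m\leq n.
\end{equation}

Write $\p=\p/\p z$, $\pb=\p/\p\bar z$ and $\theta=z\p$. The hypergeometric operator of order $n$ with parameters $\alpha,\beta\in\bc^n$ is
\begin{equation}\label{hyp}
D(\alpha;\beta)=\prod_{j=1}^n(\theta+\beta_j-1)-z\prod_{j=1}^n(\theta+\alpha_j).
\end{equation}
Its singular points $0,\infty,1$ are regular, with indicial roots
\begin{equation}\label{scheme}
\begin{aligned}
&1-\beta_1,\dots,1-\beta_n &&\text{at }0,\\
&\alpha_1,\dots,\alpha_n &&\text{at }\infty,\\
&0,1,\dots,n-2,\ \g:=\textstyle\sum_j(\beta_j-\alpha_j)-1 &&\text{at }1.
\end{aligned}
\end{equation}

The first theorem restricts the source at $1$.

\begin{theorem}[{\cite[Theorem 1.14]{LNW}}]\label{necessary}
Let the $U_i$ solve \eqref{toda2}, and let $\tau\in\bc$. If $g=(z-1)^\tau e^{-U_1}$ is annihilated by an operator \eqref{hyp}, then
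\begin{equation}\label{cond}
\{0,1,\dots,n-2\}\subset\{\tau+\rho_{1,1},\dots,\tau+\rho_{1,n}\}.
\end{equation}
Condition \eqref{cond} holds exactly in the following cases, where $1\leq i\leq n-2$:
\begin{align*}
0)\ &\g_{1,j}=0\text{ for }j\neq1, &&\tau=\g_1^1-\mu_{1,1};\\
i)\ &\g_{1,i}+\g_{1,i+1}=-1,\quad \g_{1,j}=0\text{ for }j\neq i,i+1, &&\tau=\g_1^1;\\
n-1)\ &\g_{1,j}=0\text{ for }j\neq n-1, &&\tau=\g_1^1.
\end{align*}
\end{theorem}

The list in \cite{LNW} adds $\g_{1,1}\neq0$ to the first case and $\g_{1,n-1}\neq0$ to the last. This records the convention that the source at $1$ is actually present, which we do not need.

When \eqref{cond} holds, $\tau$ is real, and we define the real parameters
\begin{equation}\label{ab}
\alpha_j=\rho_{\infty,j}-\tau,\qquad \beta_j=1-\rho_{0,n+1-j},\qquad 1\leq j\leq n.
\end{equation}

\begin{definition}
The $\alpha_j$ and the $\beta_k$ \emph{interlace modulo $\bz$} if they give $2n$ distinct points of the circle $\br/\bz$, and the two kinds of points alternate around it.
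\end{definition}

\begin{theorem}[{\cite[Theorem 1.23]{LNW}}]\label{existence}
If \eqref{cond} holds and the parameters \eqref{ab} interlace modulo $\bz$, then \eqref{toda} has a solution.
\end{theorem}

The last theorem is the converse of Theorem \ref{necessary}. It contains \cite[Theorem 1.25]{LNW}, which assumes that $n=3$ and that a coefficient $F$ of an associated Fuchsian equation is real.

\begin{theorem}\label{sufficient}
Let $n\geq2$ and assume \eqref{cond}. For every solution of \eqref{toda2}, the function $g=(z-1)^\tau e^{-U_1}$ satisfies $D(\alpha;\beta)g=0$ with the parameters \eqref{ab}.
\end{theorem}

The proofs in \cite{LNW} use $W$-invariants, estimates for the higher derivatives of the $U_i$, and the Beukers--Heckman theorem \cite{BH}. For $SU(3)$ they also use a refined expansion at $z=1$ and a Pohozaev identity. Here all three theorems come from one description of the solutions, Theorem \ref{dictionary}, which we prove in full. Beyond linear algebra and basic function theory, we need only two facts about a regular singular point $t=0$ of a linear ODE \cite[Chapter 4]{CL}:
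\begin{enumerate}
\item[(a)] every formal power series solution converges;
\item[(b)] if $r$ is an indicial root and $r+1,r+2,\dots$ are not, there is a solution $t^rh(t)$ with $h$ holomorphic and $h(0)\neq0$.
\end{enumerate}

Theorem \ref{dictionary} as a statement is due to Mu, Shi, Sun and Xu \cite{MSSX}; the sources of the other ingredients are given where they are used. To our knowledge, Theorem \ref{sufficient} has not been stated before in this generality. In the physics literature, Fateev and Litvinov \cite[Section 3]{FL} had found the accessory parameter for $SU(3)$ when one source is proportional to a fundamental weight, which corresponds to cases $0)$ and $2)$.

\section{Unitary curves and hypergeometric equations}

In Proposition \ref{curves} we represent the solutions on $X$ by holomorphic curves, and in Theorem \ref{dictionary} we express the sources through the exponents of the curve. The section ends with the proof of Theorem \ref{necessary}.

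Let $\tilde X$ be the universal cover of $X$. We call a holomorphic column vector $\nu:\tilde X\to\bc^n$ a \emph{unitary curve} if every deck transformation multiplies it by a constant unitary matrix, and its Wronskian matrix $W=(\nu,\nu',\dots,\nu^{(n-1)})$ has $|\det W|=1$. The following correspondence is classical \cite{Dol, JW}. We prove it by the determinant method used in \cite{LWY}.

\begin{proposition}\label{curves}
The smooth real solutions on $X$ of $\Delta U_m+4e^{u_m}=0$, $1\leq m\leq n-1$, are exactly the functions
\begin{equation}\label{Um}
U_m=-\log|\nu\wedge\nu'\wedge\cdots\wedge\nu^{(m-1)}|^2,
\end{equation}
where $\nu$ is a unitary curve.
\end{proposition}

\begin{proof}
For a smooth function $f$, let $G_m=(\pb^j\p^kf)_{0\leq j,k<m}$, $R_m=\det G_m$ and $R_0=1$. The Desnanot--Jacobi identity for the last two rows and columns of $G_{m+1}$ reads
\begin{equation}\label{jacobi}
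R_m\,\p\pb R_m-\p R_m\,\pb R_m=R_{m-1}R_{m+1},\quad m\geq1.
\end{equation}
The Toda equations say that the $e^{-U_m}$ obey this same recursion for $1\leq m\leq n-1$. If $\nu$ is a unitary curve, then $f=|\nu|^2$ is single-valued and $G_n=W^*W$. Hence $R_m=|\nu\wedge\cdots\wedge\nu^{(m-1)}|^2>0$ for $m\leq n$ and $R_n=1$, so \eqref{Um} is a solution.

Conversely, given a solution, take $f=e^{-U_1}$. By induction, \eqref{jacobi} gives $R_m=e^{-U_m}$ for $m\leq n$. Thus the Hermitian matrix $G=G_n$ is positive definite. Also $R_n=1$, and so $R_{n+1}=0$ by \eqref{jacobi}. The last column of $G_{n+1}$ is therefore a combination of the others. That is, there is an operator $L=\p^n+\sum_{k<n}w_k\p^k$ with smooth coefficients on $X$ such that $L\pb^jf=0$ for $0\leq j\leq n$. For $j<n$ we get
\[
0=\pb(L\pb^jf)-L\pb^{j+1}f=\sum_{k<n}(\pb w_k)\,\pb^j\p^kf.
\]
Since $G$ is invertible, the $w_k$ are holomorphic.

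Let the components of $\nu$ be a basis of holomorphic solutions of $Ly=0$ on $\tilde X$. Each row of $W$ and of $G$ has the form $(y,\p y,\dots,\p^{n-1}y)$ with $Ly=0$. Hence $\p W=WC$ and $\p G=GC$ for the companion matrix $C$ of $L$. As $\p W^*=0$, the matrix $H=(W^*)^{-1}GW^{-1}$ satisfies $\p H=0$. It is Hermitian, hence constant, and it is positive definite. After replacing $\nu$ by $H^{1/2}\nu$, we have $G=W^*W$, which gives \eqref{Um} and $|\det W|=1$. A deck transformation sends $W$ to $MW$ with $M$ constant and leaves $G$ unchanged, so $M^*M=I$.
\end{proof}

At $P=0,1,\infty$ we use the coordinate $t=z,\ z-1,\ 1/z$ respectively. Estimates for multivalued functions refer to a fixed branch with $|\arg t|\leq\pi$.

\begin{definition}
A holomorphic map $\nu:\tilde X\to\bc^n$ \emph{has exponents} $r_1,\dots,r_n$ at $P$ if these are distinct real numbers and, near $P$,
\[
\nu=A\,(t^{r_1}h_1(t),\dots,t^{r_n}h_n(t))^T
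\]
with $A\in GL_n(\bc)$, the $h_j$ holomorphic at $0$, and $h_j(0)\neq0$.
\end{definition}

We have $\p^k(t^rh)=t^{r-\ve_Pk}(q_k(r)h(0)+O(t))$, where $q_k$ is a polynomial of degree exactly $k$. By Vandermonde's formula, the Wronskian of any $m$ of the functions $t^{r_j}h_j$ thus has order exactly $\sum r_j-\ve_P\binom m2$ in $t$, the sum being over the chosen indices. The matrix $A$ changes norms on $\Lambda^m\bc^n$ only by bounded factors. Therefore, if $r_1<\cdots<r_n$,
\begin{equation}\label{asymp}
-\log|\nu\wedge\cdots\wedge\nu^{(m-1)}|^2=2s_m\log|t|+O(1),\qquad s_m=\ve_P\binom m2-\sum_{j\leq m}r_j,
\end{equation}
for $1\leq m\leq n$.

The next result is essentially \cite[Theorem 1.2(i)]{MSSX}. There the regularity of the singular point and the exponents are taken from \cite{LWY}, and unitarity is used to exclude logarithms. Our proof keeps their diagonalization of the local monodromy (see also \cite{LMN}), but the only a priori estimate it needs is an upper bound for $e^{-U_1}$.

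\begin{theorem}\label{dictionary}
The solutions of \eqref{toda2} are exactly the functions \eqref{Um}, where $\nu$ is a unitary curve with exponents $\rho_{P,1},\dots,\rho_{P,n}$ at each $P=0,1,\infty$.
\end{theorem}

\begin{proof}
We first show that the curve $\nu$ of a solution of \eqref{toda2} has exponents at $P$. Near $P$ we have
\begin{equation}\label{growth}
|\nu|^2=e^{-U_1}=O(|t|^{-2\g_P^1}).
\end{equation}
At $\infty$ this is part of \eqref{toda2}. At $P=0,1$, the function $2\g_P^1\log|t|-U_1$ has distributional Laplacian $4e^{u_1}\geq0$ on a disc about $P$. So it is subharmonic, and hence bounded above near $P$.

The monodromy around $P$ is unitary, so after a constant change of basis the components of $\nu$ are $t^{\kappa_j}f_j(t)$, with $\kappa_j\in[0,1)$ and $f_j$ holomorphic on a punctured disc. By \eqref{growth}, the $f_j$ are meromorphic at $0$. Those with the same $\kappa_j$ are linearly independent, and Gaussian elimination on their Laurent series makes their orders distinct. Thus $\nu$ has exponents at $P$.

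Now let $\nu$ be any unitary curve with exponents $r_1<\cdots<r_n$ at $P$. It remains to show that the functions \eqref{Um} satisfy \eqref{toda2} near $P$ if and only if $r_j=\rho_{P,j}$ for all $j$. By \eqref{asymp}, $U_m=2s_m\log|t|+O(1)$, and $s_n=0$ since $|\det W|=1$. By \eqref{sums}, the equalities $r_j=\rho_{P,j}$ are therefore equivalent to
\begin{equation}\label{match}
s_m=\g_P^m,\quad 1\leq m\leq n-1.
\end{equation}
For $P=\infty$ this is the condition in \eqref{toda2}. For $P=0,1$ we have
\[
u_m=2(r_{m+1}-r_m-1)\log|t|+O(1),
\]
so $e^{u_m}\in L^p$ on a disc about $P$ for some $p>1$. By H\"older's inequality, the logarithmic potential $N$ with $\Delta N=4e^{u_m}$ on this disc is bounded there. Then $U_m-2s_m\log|t|+N$ is bounded and harmonic on the punctured disc, so it is harmonic on the disc. Hence $\Delta U_m+4e^{u_m}=4\pi s_m\delta_P$, and \eqref{toda2} is again equivalent to \eqref{match}.
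\end{proof}

From now on we use the shifted vector $\sigma=(z-1)^\tau\nu$. Since $\nu^*$ is antiholomorphic, for any operator $D=D(\alpha;\beta)$ we have
\begin{equation}\label{Dg}
g=\nu^*\sigma,\qquad Dg=\nu^*D\sigma.
\end{equation}
We also need the form of $D$ at $z=1$. With $t=z-1$, expanding \eqref{hyp} gives $-z^{-n}D=t\p^n+\sum_{k<n}c_k(t)\p^k$, where the $c_k$ are holomorphic at $0$ and $c_{n-1}(0)=n-1-\g$. So for $h$ holomorphic at $0$,
\begin{equation}\label{indicial}
\begin{split}
-z^{-n}D(t^rh)&=t^{r-n+1}\big(\chi(r)h(0)+O(t)\big),\\
\chi(r)&=r(r-1)\cdots(r-n+2)(r-\g).
\end{split}
\end{equation}

\begin{remark}\label{shift}
Assume \eqref{cond} and take the parameters \eqref{ab}. By \eqref{sums},
\[
\g=n\tau+n-1,\qquad \sum_j(\tau+\rho_{1,j})=0+1+\cdots+(n-2)+\g.
\]
So the numbers $\tau+\rho_{1,j}$ are $0,1,\dots,n-2,\g$ in some order. Consequently, $\nu$ has the exponents $\rho_{P,j}$ at all three points if and only if $\sigma$ has the exponents \eqref{scheme}.
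\end{remark}

\begin{proof}[Proof of Theorem \ref{necessary}]
Let $\nu$ be given by Theorem \ref{dictionary}, and suppose that $Dg=0$. Applying $\pb^j$ for $0\leq j<n$ to \eqref{Dg} gives $W^*D\sigma=0$, so $D\sigma=0$. Thus $D$ annihilates functions $t^{\tau+\rho_{1,j}}h_j$ with $h_j(0)\neq0$. By \eqref{indicial}, the $n$ distinct numbers $\tau+\rho_{1,j}$ are the roots of $\chi$, which proves \eqref{cond}.

The increasing sequence $\tau+\rho_{1,j}$ starts at $\tau-\g_1^1$ and has gaps $\g_{1,j}+1$. Condition \eqref{cond} says that deleting one of its terms leaves $0,1,\dots,n-2$. This happens for the $(i+1)$st term, $0\leq i\leq n-1$, precisely in case $i)$.
\end{proof}

\section{Existence of solutions}

As in \cite{LNW}, we build the solution from a basis of hypergeometric functions with unitary monodromy. That interlacing provides such a basis is due to Beukers and Heckman \cite[Section 4]{BH}. The following lemma proves it directly. The invariant form is known to be diagonal in an eigenbasis of the monodromy at $0$, with explicit entries; see \cite[Theorem 1.7]{Gle} and, for $n=3$, \cite[Theorem 2.4]{Par}.

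\begin{lemma}\label{rankone}
Let $a_1,\dots,a_n$ and $b_1,\dots,b_n$ be $2n$ distinct points of the unit circle, the two kinds alternating. Let $M_0=\diag(b_j)$ and $M_1=I+\xi\eta^T$ with $\xi,\eta\in\bc^n$. If $M_0M_1$ has eigenvalues $a_1,\dots,a_n$, then $SM_1S^{-1}$ is unitary for some invertible diagonal matrix $S$.
\end{lemma}

\begin{proof}
After relabeling, write $a_j=e^{2\ii\phi_j}$ and $b_j=e^{2\ii\psi_j}$ with
\[
\phi_1<\psi_1<\phi_2<\cdots<\phi_n<\psi_n<\phi_1+\pi.
\]
Since $\xi\eta^T$ has rank at most one, the characteristic polynomial of $M_0M_1$ is
\[
\prod_k(x-a_k)=\prod_k(x-b_k)-\sum_jb_j\xi_j\eta_j\prod_{k\neq j}(x-b_k).
\]
Set $x=b_j$ and use $e^{2\ii\psi}-e^{2\ii\phi}=2\ii e^{\ii(\psi+\phi)}\sin(\psi-\phi)$. This gives $\xi_j\eta_j=\omega\lambda_j$, where
\[
\omega=-2\ii\,e^{\ii\sum_k(\phi_k-\psi_k)},\qquad
\lambda_j=\sin(\psi_j-\phi_j)\prod_{k\neq j}\frac{\sin(\psi_j-\phi_k)}{\sin(\psi_j-\psi_k)}.
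\]
The two sines in each quotient are both positive if $k<j$ and both negative if $k>j$, so $\lambda_j>0$. With $v_j=\sqrt{\lambda_j}$ and $S=\diag(\eta_j/v_j)$, we get $SM_1S^{-1}=I+\omega vv^*$. This matrix is the identity on $v^\perp$, and it multiplies $v$ by $\det M_1=\prod_j a_j/b_j$, which has modulus $1$. Hence it is unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $D=D(\alpha;\beta)$ with the parameters \eqref{ab}, and let the components of $\sigma$ be a basis of holomorphic solutions of $Dy=0$ on $\tilde X$.

We first check that $\sigma$ has the exponents \eqref{scheme}. At $0$ and at $\infty$ the indicial roots are distinct modulo $\bz$, so (b) applies. Modulo $\bz$, the number $\g$ is the total length of $n$ of the $2n$ arcs into which the parameters cut $\br/\bz$. Hence $\g\notin\bz$, and (b) gives a solution $t^\g h(t)$ at $z=1$. For a series $y=\sum_{m\geq0}y_mt^m$ in $t=z-1$, by \eqref{indicial} the equation $Dy=0$ consists of one relation for each $m\geq n-1$, which expresses $\chi(m)y_m$ through $y_0,\dots,y_{m-1}$. Here $\chi(m)\neq0$, so $y_0,\dots,y_{n-2}$ may be chosen freely. By (a), there are holomorphic solutions of orders $0,1,\dots,n-2$ at $z=1$ (cf.\ \cite[Proposition 2.8]{BH}).

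Now choose $\sigma_j=z^{1-\beta_j}h_j(z)$ near $0$. Let $M_0$ and $M_1$ be the monodromy matrices of $\sigma$ along the standard counterclockwise loops around $0$ and $1$, which generate $\pi_1(X)$. Then $M_0=\diag(e^{-2\pi\ii\beta_j})$. The matrix $M_1-I$ has rank at most one, because $n-1$ independent solutions are holomorphic at $1$. The product $M_0M_1$ is conjugate to the monodromy along a large circle, so its eigenvalues are the $e^{-2\pi\ii\alpha_j}$. Replace $\sigma$ by $S\sigma$, with $S$ from Lemma \ref{rankone}. This preserves $M_0$ and makes $M_1$ unitary.

Since $\tau$ is real, $\nu=(z-1)^{-\tau}\sigma$ also has unitary monodromy. By Remark \ref{shift}, it has the exponents $\rho_{P,j}$. Its Wronskian $\det W$ is $(z-1)^{-n\tau}$ times that of $\sigma$, so it has no zeros, and $\log|\det W|$ is a harmonic function on $X$. By \eqref{asymp} and \eqref{sums} with $m=n$, this function is bounded, hence constant. A constant multiple of $\nu$ is therefore a unitary curve, and Theorem \ref{dictionary} gives a solution.
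\end{proof}

\section{Sufficiency for $SU(n)$ Toda systems by Cramer's rule}

For $n\geq3$, the indicial roots \eqref{scheme} do not determine a Fuchsian equation. However, Theorem \ref{dictionary} also supplies $n-1$ solutions that are holomorphic at $z=1$. This is the classical distinguishing property of hypergeometric equations (see \cite[Section 2]{BH}), and we use it directly.

\begin{proof}[Proof of Theorem \ref{sufficient}]
Let $\nu$ be the curve of the given solution. By Theorem \ref{dictionary} and Remark \ref{shift}, $\sigma=(z-1)^\tau\nu$ has the exponents \eqref{scheme}. For $0\leq k\leq n$, let $E_k$ be the determinant of the matrix $(\sigma,\theta\sigma,\dots,\theta^n\sigma)$ with the column $\theta^k\sigma$ deleted. From $|\det W|=1$ we get
\begin{equation}\label{En}
|E_n|=|z|^{\binom n2}|z-1|^{n\tau}.
\end{equation}
By Cramer's rule,
\begin{equation}\label{cramer}
\Big(\theta^n+\sum_{k<n}p_k\theta^k\Big)\sigma=0,\qquad p_k=(-1)^{n-k}E_k/E_n.
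\end{equation}
Replacing $\sigma$ by $A\sigma$, with $A\in GL_n(\bc)$, multiplies every $E_k$ by $\det A$. So the $p_k$ are single-valued and holomorphic on $X$. For the same reason, we may estimate $E_k$ near $P$ as if the components of $\sigma$ were the functions $t^{r_j}h_j$.

At $0$ and $\infty$ we have $\theta=\pm t\,d/dt$, so the $j$th row of the matrix is $O(|t|^{r_j})$. At $1$, there are $n-1$ holomorphic rows, and the remaining row is $O(|t|^{\g-n})$, where $\g-n=n\tau-1$. Using \eqref{sums}, we obtain
\[
E_k=\begin{cases}
O\big(|z|^{\binom n2}\big)&\text{near }0,\\
O\big(|z|^{\binom n2+n\tau}\big)&\text{near }\infty,\\
O\big(|z-1|^{n\tau-1}\big)&\text{near }1.
\end{cases}
\]
Comparing with \eqref{En}, we see that $p_k$ is bounded near $0$ and $\infty$ and has at most a simple pole at $1$. Thus $(1-z)p_k$ is a polynomial of degree at most one. Multiplying \eqref{cramer} by $1-z$ now gives
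\[
\big(Q_0(\theta)-zQ_\infty(\theta)\big)\sigma=0,
\]
where $Q_0$ and $Q_\infty$ are monic polynomials of degree $n$.

This operator annihilates the functions $t^{r_j}h_j$ at $0$ and at $\infty$. Taking leading terms gives $Q_0(1-\beta_j)=0$ and $Q_\infty(-\alpha_j)=0$. In each case these are $n$ distinct roots, so the operator is $D(\alpha;\beta)$. By \eqref{Dg}, $D(\alpha;\beta)g=0$.
\end{proof}

\begin{remark}
Under \eqref{cond}, the reality assumption of \cite{LNW} always holds. Their third order operator is monic, has holomorphic coefficients on $X$, and annihilates $e^{-U_1}$. As in the proof of Theorem \ref{necessary}, it annihilates $\nu$, so it equals
\[
z^{-3}(1-z)^{-1}(z-1)^{-\tau}\circ D(\alpha;\beta)\circ(z-1)^\tau.
\]
The coefficients of this operator are real rational functions. The number $F$ is the Laurent coefficient of $(z-1)^{-2}$ in the term of order zero, and so it is real.
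\end{remark}

\end{document}
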